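# Extending the Mass Reach for MSSM Higgs Bosons in γγ Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The search for the heavy MSSM Higgs bosons $H,A$ in $\gamma\gamma\to b\bar b$ loses sensitivity once decays to charginos and neutralinos dominate. Interference with the $\gamma\gamma\to t\bar t$ continuum produces a dip whose area does not depend on branching ratios. We show that for $M_2\mu>0$ the chargino loops cannot cancel this dip. We then derive a lower bound on the significance that holds for all neutralino masses and all chargino masses above 100 GeV. In a leading-order parton-level analysis with statistical errors, 1.3 ab$^{-1}$ gives at least $5\sigma$ at $M_A=1$ TeV throughout $3\le\tan\beta\le7$. For $M_2=\mu=200$ GeV the required luminosity is smaller than in the $b\bar b$ search by a factor of 3–5 at $\tan\beta=7$ and of about 40–65 at $\tan\beta=4$. The reach with 1 ab$^{-1}$ becomes 1.3 and 1.7 TeV, respectively.

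## 1 Introduction

In the decoupling regime of the minimal supersymmetric Standard Model (MSSM), the Higgs bosons $H$ and $A$ have a nearly common mass $M$. Their pair production in $e^+e^-$ annihilation requires $\sqrt{s_{ee}}>2M$, whereas a photon collider forms them singly at $\sqrt{s_{ee}}\simeq1.3M$.

Mühlleitner [1] and Mühlleitner, Krämer, Spira and Zerwas [2] showed that $\gamma\gamma\to H,A\to b\bar b$ exploits this advantage at moderate $\tan\beta$. With light charginos and neutralinos, however, they found the rate too small beyond about 600 GeV. Later detector simulations supported the method at masses up to about 500 GeV [3,4]. The region of interest has since moved upwards: Higgs rate measurements at the high-luminosity LHC are expected to test masses up to about 1 TeV indirectly [5].

This report uses the interference with continuum top-pair production to go further. Such dips are well known in gluon fusion [6]. That their area is independent of the total width is contained in the modified narrow-width formula of Jung, Song and Yoon [7]. The closest photon-collider study is that of Asakawa, Kamoshita, Sugamoto and Watanabe [8], who computed the interference and its significance for $M_A=400$ GeV with supersymmetric decays closed. Later work addressed CP properties, spin correlations and a hypothetical 750 GeV resonance [9].

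Two effects could spoil the dip as a search channel. Chargino loops could cancel the top loop, and resonant decays to $t\bar t$ could fill the dip. The new steps here are a bound that excludes the first effect for $M_2\mu>0$, a combination of $t\bar t$ and $b\bar b$ events that removes the second, and the resulting reach at TeV masses.

## 2 Analysis

We work at leading order in the CP-conserving MSSM, in the decoupling limit $M_H=M_A=M$, $\cos(\beta-\alpha)=0$. Sfermions are taken to be decoupled, as in [1,2]. The quark masses are fixed near their running values, $m_t=160$ GeV and $m_b=2.6$ GeV. The other inputs are $v=246$ GeV, $m_W=80.4$ GeV, $m_\tau=1.78$ GeV, $\tan^2\theta_W=0.3$ and the fine-structure constant $\alpha=1/137$.

For a fermion with $m_f<M/2$ let

$$\beta_f=\sqrt{1-4m_f^2/M^2},\qquad L_f=\ln\frac{1+\beta_f}{1-\beta_f},$$

and set $L_f=0$ otherwise. All numbers below are evaluations of closed formulae; no simulation is involved.

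***Branching ratios.*** In units of $\Gamma_0=3M/(8\pi v^2)$, the partial widths are [10]:

- $m_b^2\tan^2\beta$ for $b\bar b$ and $\frac13m_\tau^2\tan^2\beta$ for $\tau^+\tau^-$;
- $\beta_tm_t^2\cot^2\beta$ for $A\to t\bar t$ and $\beta_t^3m_t^2\cot^2\beta$ for $H\to t\bar t$.

For both bosons, therefore,

$$\frac{{\rm BR}(t\bar t)}{{\rm BR}(b\bar b)}\le k\equiv\frac{\beta_tm_t^2}{m_b^2\tan^4\beta}.\tag{1}$$

The width to a chargino or neutralino pair with chiral couplings $g_{L,R}$ is proportional to

$$\lambda^{1/2}(1,x_i,x_j)\left[(|g_L|^2+|g_R|^2)(1-x_i-x_j)-4\,{\rm Re}(g_Lg_R^*)\sqrt{x_ix_j}\right],$$

where $x_i=m_i^2/M^2$ and $\lambda$ is the Källén function. This never exceeds $|g_L|^2+|g_R|^2$. The sum of these squares over all channels is unchanged by the unitary mixing matrices. The known massless limit [10] is thus an upper bound for every spectrum:

$$\Gamma_{H,A}\le\Gamma_{\max}=\Gamma_0\left[m_W^2\left(1+\tfrac13\tan^2\theta_W\right)+m_t^2\cot^2\beta+\left(m_b^2+\tfrac13m_\tau^2\right)\tan^2\beta\right].\tag{2}$$

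For $3\le\tan\beta\le7$ this is below $0.02M$.

For specific spectra we neglect gaugino–higgsino mixing in the summed width, a correction of order $m_W^2/M^2$ well above threshold. Then $\Gamma_{\tilde\chi\tilde\chi}=\Gamma_0m_W^2(\psi_2+\frac13\tan^2\theta_W\,\psi_1)$, with

$$\psi_i=\lambda^{1/2}\!\left(1,\frac{M_i^2}{M^2},\frac{\mu^2}{M^2}\right)\left[1-\frac{M_i^2+\mu^2-2M_i\mu\sin2\beta}{M^2}\right].\tag{3}$$

***Signal.*** Write the field-dependent mass of each pair of left-handed charged fermion fields as $m_f+(a_f^HH+ia_f^AA)/(vm_f)$. For $\Phi=H,A$ the standard one-loop result [10] takes the form

$$\Gamma(\Phi\to\gamma\gamma)=\frac{\alpha^2|F_\Phi|^2}{4\pi^3v^2M},\qquad F_A=\sum_fN_fe_f^2\,a_f^A\,\ell_f,\qquad F_H=\sum_fN_fe_f^2\,a_f^H\,(1+\beta_f^2\ell_f).\tag{4}$$

Here $N_f$ and $e_f$ are the colour multiplicity and charge. For an open channel $\ell_f=-\frac14(L_f-i\pi)^2$. Closed channels give real contributions. The $W$ and $H^\pm$ loops decouple.

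With $\varphi=(H+iA)/v$, the neutral Higgs fields are

$$H_u^0=\frac v{\sqrt2}(\sin\beta+\varphi\cos\beta),\qquad H_d^0=\frac v{\sqrt2}(\cos\beta-\varphi^*\sin\beta).$$

Hence $a_t^H=a_t^A=m_t^2\cot\beta$ and $a_{b,\tau}^A=-a_{b,\tau}^H=m_{b,\tau}^2\tan\beta$. The gaugino interactions involve the conjugate Higgs fields, so the chargino mass matrix is

$$X=\begin{pmatrix}M_2&\sqrt2m_W(\sin\beta+\varphi^*\cos\beta)\\ \sqrt2m_W(\cos\beta-\varphi\sin\beta)&\mu\end{pmatrix}.$$

Let $m_1<m_2$ be the chargino masses and $D=M_2\mu-m_W^2\sin2\beta$, so that $|D|=m_1m_2$. The diagonal couplings follow from two traces, evaluated to first order in $\varphi$:

$$\sum_i(a_i^HH+ia_i^AA)=v\,{\rm Tr}\,X^\dagger\delta X=-2im_W^2\sin2\beta\;A,$$

$$\sum_i\frac{a_i^HH+ia_i^AA}{m_i^2}=v\,{\rm Tr}\,X^{-1}\delta X=\frac{2m_W^2}D\,(-\cos2\beta\;H+iA).$$

For $\tan\beta>1$ the solution is

$$a_1^H=-a_2^H=\frac{2m_W^2D\,|\cos2\beta|}{m_2^2-m_1^2},\qquad a_1^A=\frac{2m_W^2(D+m_1^2\sin2\beta)}{m_2^2-m_1^2},\qquad a_2^A=-a_1^A-2m_W^2\sin2\beta.\tag{5}$$

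The resonances are formed by photons with $J_z=0$ and decay isotropically. Integrated over the $\gamma\gamma$ mass $W$, the resonant $q\bar q$ cross section per unit $c=\cos\theta$ is

$$R_q=R_q^H+R_q^A,\qquad R_q^\Phi=\frac{\alpha^2|F_\Phi|^2}{\pi v^2M^3}\,{\rm BR}(\Phi\to q\bar q).\tag{6}$$

***Backgrounds.*** Put $\sigma_q=12\pi\alpha^2e_q^4/M^2$. At $W=M$ the Born cross sections for $J_z=0$ and $|J_z|=2$ are

$$\frac{d\sigma_0}{dc}=\sigma_q\beta_q\frac{1-\beta_q^4}{(1-\beta_q^2c^2)^2},\qquad \frac{d\sigma_2}{dc}=\sigma_q\beta_q\frac{1-(1-\beta_q^2\sin^2\theta)^2}{(1-\beta_q^2c^2)^2}.$$

Let $r$ be the ratio of the $|J_z|=2$ and $J_z=0$ luminosities, and let $d=1-\beta_t^2c^2$. Per unit $J_z=0$ luminosity, the $t\bar t$ background is at most $B_t/d^2$. The $b\bar b$ background is $B_b(1+c^2)/(1-c^2)$. The coefficients are

$$B_t=\sigma_t\beta_t(1-\beta_t^4+r),\qquad B_b=r\sigma_b.\tag{7}$$

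We set $m_b=0$ in the continuum amplitude, which also removes the small interference in the $b\bar b$ channel.

***Interference.*** The two $J_z=0$ helicity amplitudes for $t\bar t$ production [7,8] are proportional to $(1/d+\rho_A)\pm\beta_t(1/d+\rho_H)$. Summing their squares gives

$$\frac{d\sigma_0}{dc}=\sigma_t\beta_t(1-\beta_t^2)\left\{\Big|\frac1d+\rho_A\Big|^2+\beta_t^2\Big|\frac1d+\rho_H\Big|^2\right\},\qquad \rho_\Phi=-\frac{\cot\beta\,F_\Phi}{8\pi^2v^2e_t^2}\,\frac{M^2}{W^2-M^2+iM\Gamma_\Phi}.\tag{8}$$

Unitarity checks the sign and normalization. If only the top quark couples, ${\rm Re}\,\rho_\Phi=-L_t/(2\beta_t)$ on resonance. This cancels the angular average of $1/d$ and leaves a purely imaginary $J=0$ amplitude, as Watson's theorem requires.

Near resonance, with $x=W-M$, the interference term of $A$ is

$$-\frac C{\pi d}\;\frac{\frac12\Gamma_A\,{\rm Im}F_A+x\,{\rm Re}F_A}{x^2+\Gamma_A^2/4},\qquad C=\frac{8\alpha^2\beta_tm_t^2\cot\beta}{3v^2M^3}.\tag{9}$$

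That of $H$ carries an additional factor $\beta_t^2$. The part even in $x$ is a dip of area $I/d$, and the odd part has strength $I'/d$, where

$$I=C\,{\rm Im}(F_A+\beta_t^2F_H),\qquad I'=C\,{\rm Re}(F_A+\beta_t^2F_H).\tag{10}$$

Neither quantity contains a branching ratio. The remaining dependence on the charginos is controlled by the following bound.

*Let $M\ge800$ GeV, $3\le\tan\beta\le7$ and $m_1\ge100$ GeV. Suppose that either $M_2\mu>0$ or $m_1\ge M/2$. Then ${\rm Im}F_A$ and ${\rm Im}F_H$ are both positive, and*

$$I\ge I_{\min}=\frac\pi2\,C\cot\beta\left\{\frac43m_t^2(1+\beta_t^4)L_t-2m_W^2\max\left[0,\;4\ln\frac M{213\ {\rm GeV}}-\frac32n\right]\right\},\tag{11}$$

*where $n=\min(\tan\beta,5)$.*

To prove this, write ${\rm Im}F_\Phi=\frac\pi2Y_\Phi$ and $K_f=\beta_f^2L_f$. Equations (4) and (5) give

$$Y_A=\tfrac43m_t^2\cot\beta\,L_t+\tan\beta\left(\tfrac13m_b^2L_b+m_\tau^2L_\tau\right)+a_1^A(L_1-L_2)-2m_W^2\sin2\beta\,L_2,$$

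$$Y_H=\tfrac43m_t^2\cot\beta\,K_t-\tan\beta\left(\tfrac13m_b^2K_b+m_\tau^2K_\tau\right)+a_1^H(K_1-K_2).$$

The $b$ and $\tau$ terms contribute positively to $Y_A+\beta_t^2Y_H$. In $Y_H$ they are less than 4% of the top term. This settles the case $m_1\ge M/2$.

Now let $M_2\mu>0$. Since $D>-m_W^2$ and $|D|=m_1m_2>m_W^2$, we have $D>0$. Thus $a_1^A$ and $a_1^H$ are positive. Moreover,

$$(m_2-m_1)^2=(M_2-\mu)^2+2m_W^2(1+\sin2\beta),$$

so that $m_2>213$ GeV and $L_2<L_t$. For open channels

$$-\frac{dL_f}{d\ln m_f^2}=\frac1{\beta_f},\qquad -\frac{dK_f}{d\ln m_f^2}=\beta_f+(1-\beta_f^2)L_f\ge\beta_f.\tag{12}$$

Hence $L_1\ge L_2$ and $K_1\ge K_2$, which gives $Y_H>0$. Using $\sin2\beta\le2\cot\beta$, we also obtain

$$Y_A\ge4\cot\beta\,L_t\left(\tfrac13m_t^2-m_W^2\right)>0.$$

It remains to bound the chargino part $Y_\chi$ of $Y_A+\beta_t^2Y_H$. It is non-negative if $m_2\ge M/2$, so take $m_2<M/2$. Put $\kappa=\beta_t^2|\cos2\beta|$, which lies between 0.67 and 1. Then $1/\beta_f+\kappa\beta_f\ge1+\kappa$. We drop the positive term $m_1^2\sin2\beta$ in $a_1^A$ and integrate (12) from $m_1$ to $m_2$:

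$$Y_\chi\ge2m_W^2\left[(1+\kappa)\,\omega\!\left(\ln\frac{m_2}{m_1}\right)-\sin2\beta\,L_2\right],\qquad \omega(y)=\frac y{\sinh y}.$$

The function $\omega$ decreases, and $L_2\le2\ln(M/m_2)$. With $y=\ln(m_2/100\ {\rm GeV})$ it follows that

$$\tan\beta\;Y_\chi\ge2m_W^2\left[1.67\,n\,\omega(y)-4\ln\frac M{m_2}\right].\tag{13}$$

The slope of $\omega$ satisfies

$$|\omega'(y)|=\omega(y)\left(\coth y-\frac1y\right)\le\frac{y^2}{3\sinh y}\le\frac y{3+y^2/2}<0.41.$$

Since $1.67\cdot5\cdot0.41<4$, the bracket in (13) increases with $m_2$. It is therefore bounded below by its value at $m_2=213$ GeV, where $1.67\,\omega>1.5$. This proves (11).

## 3 Results and Conclusions

Following [1,2], we suppose that a coarse scan has been made and the luminosity maximum tuned to the candidate mass. Let $\mathcal L$ be the integrated luminosity in the high-energy peak, for which [2] anticipates 300 fb$^{-1}$ per year.

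For Compton parameter 4.5 and 86% electron polarization, Table 5 of [11] gives a maximum at $W=0.778\sqrt{s_{ee}}$. In units of the geometric luminosity, its height is 0.82 and the peak integral is 0.114. Thus $W\,d\mathcal L/dW=5.6\,\mathcal L$ at the maximum.

We make the same assumptions for both final states:

- The $J_z=0$ luminosity density is $5\mathcal L/M$, and $r=0.1$. These and the continuum are treated as constant over the resolution window.
- The mass resolution is Gaussian, with standard deviation $\delta=0.02M$.
- The efficiency is $\epsilon=0.5$ for $|c|<c_0=0.8$.

The significance $Z$ is the expected shift of a weighted event count divided by its standard deviation in the absence of a signal. We denote by $\mathcal L_5$ the luminosity at which $Z=5$.

***$b\bar b$ channel.*** Weight each event by a normalized Gaussian $G(x)$ of width $\delta$, where $x$ is now the measured mass minus $M$. The variance is proportional to $\int G^2dx=1/(2\sqrt\pi\delta)$. By Fourier transformation, a smeared Breit–Wigner curve of unit area contributes

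$$\int\frac{du}{2\pi}\,e^{-\delta^2u^2-\Gamma|u|/2}=\frac{\eta}{2\sqrt\pi\delta},\qquad \eta=e^{z^2}{\rm erfc}(z),\qquad z=\frac\Gamma{4\delta}.\tag{14}$$

The integral shows that $\eta$ decreases with $\Gamma$. The optimal angular weight is the ratio of signal to background, $(1-c^2)/(1+c^2)$. For equal widths it gives

$$Z_b^2=\Lambda\,\eta^2\,\frac{JR_b^2}{B_b},\qquad \Lambda=\frac{5\epsilon\mathcal L}{2\sqrt\pi\,\delta M}=\frac{35.3\,\mathcal L}{M^2},\qquad J=4\arctan c_0-2c_0=1.099.\tag{15}$$

***$t\bar t$ channel.*** Here we also use the odd weight $\sqrt2\,(x/\delta)\,G(x)$. It has the same norm as $G$ and is orthogonal to it. Its overlap with the odd part of (9) is obtained by inserting $\sqrt2\,\delta|u|$ in (14), which replaces $\eta$ by

$$\eta'=\sqrt{2/\pi}\,\left(1-\sqrt\pi\,z\,\eta\right).$$

The angular averages of $d$ and $d^2$ are

$$d_1=1-\tfrac13\beta_t^2c_0^2,\qquad d_2=1-\tfrac23\beta_t^2c_0^2+\tfrac15\beta_t^4c_0^4.$$

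Take the angular weights $Id-R_td^2$ for the even count and $d$ for the odd count. With the background at its upper bound (7), these give

$$Z_t^2=\frac{2c_0\Lambda}{B_t}\left[\eta^2\left(I^2-2d_1IR_t+d_2R_t^2\right)+\eta'^2I'^2\right].\tag{16}$$

The combined significance is $Z^2=Z_b^2+Z_t^2$. Supersymmetric decays suppress $Z_b^2$ by the square of ${\rm BR}(b\bar b)$. They affect the interference terms of (16) only through $\eta$ and $\eta'$.

Table 1 evaluates (15) and (16) for the gaugino parameters of [1,2]. For example, at $\tan\beta=7$, $\mu=200$ GeV and $M=1$ TeV,

$$(I,\,I',\,R_t,\,R_b)=(262,\,-142,\,37.4,\,26.5)\ {\rm fb\,GeV},\qquad (B_t,\,B_b)=(43.1,\,0.965)\ {\rm fb},$$

and $(\eta,\eta')=(0.831,0.594)$. With 1 ab$^{-1}$ this gives $Z_b^2=19.4$ and $Z_t^2=58.1$.

**Table 1.** Luminosity $\mathcal L_5$ in ab$^{-1}$ for $M_2=|\mu|=2M_1=200$ GeV. The amplitudes are in units of $10^3$ GeV$^2$ and omit the small $b$ and $\tau$ loops. The width $\Gamma_A$ is used for both bosons; $\Gamma_H$ differs by less than 4%.

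| $\tan\beta$ | sign $\mu$ | $M$ [TeV] | $F_A$ | $F_H$ | $\Gamma/M$ [%] | $b\bar b$ alone | $b\bar b$ and $t\bar t$ |
|---|---|---|---|---|---|---|---|
| 7 | + | 0.8 | $-27.0+38.6i$ | $-6.1+47.5i$ | 1.28 | 0.37 | 0.12 |
| 7 | + | 1.0 | $-31.3+37.5i$ | $-15.2+50.5i$ | 1.39 | 1.3 | 0.32 |
| 7 | + | 1.25 | $-35.9+37.4i$ | $-23.7+53.1i$ | 1.46 | 4.0 | 0.85 |
| 7 | + | 1.6 | $-41.3+37.7i$ | $-32.8+56.0i$ | 1.51 | 13 | 2.5 |
| 4 | + | 0.8 | $-32.5+51.1i$ | $-1.7+60.0i$ | 1.46 | 1.8 | 0.047 |
| 4 | + | 1.0 | $-38.5+50.5i$ | $-12.9+66.6i$ | 1.56 | 5.7 | 0.11 |
| 4 | + | 1.6 | $-52.3+52.1i$ | $-36.8+79.2i$ | 1.67 | 49 | 0.76 |
| 4 | + | 2.0 | $-59.4+53.4i$ | $-48.9+85.0i$ | 1.70 | 130 | 2.1 |
| 7 | − | 0.8 | $10.2-6.4i$ | $15.3-8.6i$ | 1.20 | 31 | 1.8 |
| 7 | − | 1.0 | $10.5-4.7i$ | $17.8-2.0i$ | 1.34 | 150 | 6.3 |

Interpolating logarithmically for $\mu>0$, the reach with 1 ab$^{-1}$ grows from 0.96 to 1.3 TeV at $\tan\beta=7$. At $\tan\beta=4$ it grows from below 0.8 to 1.7 TeV. With 300 fb$^{-1}$ the combined reaches are about 1.0 and 1.3 TeV.

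Our luminosity and cuts differ from those behind the 600 GeV reach of [1,2]. The gain due to the method itself is the ratio of the last two columns. For the negative sign of $\mu$ chosen in [1] this ratio is about 20. Those two rows involve a strong cancellation between top and chargino loops and are more sensitive to higher orders.

***Arbitrary chargino and neutralino masses.*** For a general spectrum the real parts of $F_\Phi$ can be large, and $R_t$ may fill the dip. By (1), any such excess comes with an excess of $b\bar b$ events, which can be used to subtract it. Define

$$p=\frac{JB_t}{2c_0k^2B_b},\qquad \zeta=\frac{d_1}{d_2+p},\qquad \nu=\frac{2c_0k\zeta p}J,\qquad h=1-\zeta d_1.$$

Since $d_1^2\le d_2$, we have $h>0$. Consider the count

$$S=\sum_{t\bar t\ {\rm events}}G(x)\,(d-\zeta d^2)\;-\;\nu\sum_{b\bar b\ {\rm events}}G(x)\,\frac{1-c^2}{1+c^2}.\tag{17}$$

Its weights depend on $M$ and $\tan\beta$ but on no other supersymmetric parameter.

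We now allow different widths, with $\eta_\Phi=\eta(\Gamma_\Phi)$. Using $d_1-\zeta d_2=\zeta p$, the expected shift is

$$\frac{\Delta S}\Lambda=-2c_0h\,C\left(\eta_A{\rm Im}F_A+\beta_t^2\eta_H{\rm Im}F_H\right)+2c_0\zeta p\sum_\Phi\eta_\Phi\left(R_t^\Phi-kR_b^\Phi\right).$$

The last term is non-positive by (1). Both imaginary parts are positive, and $\eta_\Phi\ge\eta(\Gamma_{\max})$ by (2). Therefore

$$-\Delta S\ge2c_0\Lambda\,h\,\eta(\Gamma_{\max})\,I_{\min}.$$

By (7), the background variance obeys

$$\frac{{\rm Var}\,S}\Lambda\le2c_0B_t\left(1-2\zeta d_1+\zeta^2d_2\right)+\nu^2JB_b=2c_0B_t\,h.$$

Dividing the squared shift by the variance gives the main result.

*Under the conditions of (11), for every chargino and neutralino spectrum,*

$$Z^2\ge\frac{2c_0\Lambda}{B_t}\;\eta^2(\Gamma_{\max})\;I_{\min}^2\left(1-\frac{d_1^2}{d_2+p}\right).\tag{18}$$

No relation between $M_1$ and $M_2$ is needed, and the approximation (3) is not used. Table 2 lists the resulting luminosities.

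**Table 2.** Upper bounds on $\mathcal L_5$ in ab$^{-1}$ from (18), rounded upwards.

| $\tan\beta$ | $M=0.8$ TeV | 1.0 TeV | 1.25 TeV | 1.6 TeV |
|---|---|---|---|---|
| 3 | 0.40 | 0.83 | 1.9 | 5.2 |
| 4 | 0.27 | 0.60 | 1.6 | 5.1 |
| 5 | 0.26 | 0.52 | 1.3 | 3.7 |
| 7 | 0.65 | 1.3 | 2.6 | 7.1 |

At $M=1$ TeV the intermediate values of $\tan\beta$ are covered as follows. Put $w=(\tan\beta/7)^4$, and let $\xi$ be the ratio of $I_{\min}$ to its top-loop term. Then

$$\mathcal L_5\le\frac{0.763\,w}{\eta^2\xi^2h}\ {\rm ab}^{-1},\qquad h=\frac{0.0293+13.7w^2}{0.683+13.7w^2}.$$

For $3\le\tan\beta\le5$ one has $\eta^2\xi^2>0.48$ and $h/w>1.7$. For $5\le\tan\beta\le7$ one has $\eta^2\xi^2>0.64$ and $h/w>0.95$. Hence 1.3 ab$^{-1}$ suffices over the whole interval.

***Limitations.*** The inequalities hold within the leading-order, narrow-resonance model specified above. The significances are local and statistical.

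Unlike [1,2], we include QCD corrections only through the quark masses. Reducible backgrounds are also omitted: $W^+W^-$ and single top production in the $t\bar t$ channel, and $c\bar c$ in the $b\bar b$ channel. The assumed efficiency and resolution need confirmation by a detector study.

The dips near the limit of sensitivity are only about 4–8% deep. The continuum must therefore be known to roughly 0.5%, or measured at neighbouring scan points. A control sample of equal size doubles the variance.

The real luminosity spectrum is not flat, and the odd weight is the more sensitive to its shape. Dropping that weight lowers the reaches of 1.3 and 1.7 TeV to 1.24 and 1.57 TeV. The bound (18) does not use it.

No general bound is claimed for $M_2\mu<0$ with open chargino channels. The kinematic limit of about $0.8\sqrt{s_{ee}}$ is unchanged, and the assumed spectrum requires the laser wavelength to grow with the beam energy.

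***Summary.*** Decays to charginos and neutralinos, which limit the $b\bar b$ search, hardly weaken the interference signal in $\gamma\gamma\to t\bar t$. For $M_2\mu>0$ the chargino loops cannot cancel this signal, and the $b\bar b$ sample compensates for any resonant filling of the dip. Under the stated assumptions, a photon collider with $\sqrt{s_{ee}}\simeq1.3$ TeV and 1.3 ab$^{-1}$ reaches $5\sigma$ for 1 TeV Higgs bosons throughout $3\le\tan\beta\le7$. For $M_2=\mu=200$ GeV, the reach with 1 ab$^{-1}$ extends to 1.3 TeV at $\tan\beta=7$ and to 1.7 TeV at $\tan\beta=4$.
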